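# Fock-space ergodicity of a critical phase and origin of the Widom line in a quasiperiodic chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finite-size numerics on the extended Aubry-André-Harper (EAAH) chain suggest that its critical phase is multifractal in Fock space (FS) and that a Widom line runs through its localized phase. We examine both features analytically. For an arbitrary free-fermion system at half filling, we prove that the FS fractal dimension $D_2$ tends to one if and only if the mean single-particle inverse participation ratio tends to zero. It follows that the noninteracting critical phase has $D_2=1$, so its apparent multifractality is a finite-size effect, while the localized phase has $0<D_2<1$. At strong potential $\lambda$ we obtain the exact leading behavior $D_2\propto\max(J,\mu)/\lambda$, where $J$ and $\mu$ are the uniform and modulated hoppings. This has a corner on the Widom line $\mu=J$. The formula is proved in the thermodynamic limit without interactions, and at every fixed size for every interaction strength.

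## I. Introduction

A particle in a random or quasiperiodic potential can be localized or delocalized [1,2]. Critical states, which are neither, usually occur only at the transition between the two. The EAAH chain is unusual in having a whole phase of them [3], and exact diagonalization suggests that interactions turn this phase into a many-body critical (MBC) phase [4].

Many-body eigenstates are commonly classified by their inverse participation ratio (IPR) in the occupation basis. One writes $IPR\sim\mathcal N_F^{-D_2}$, where $\mathcal N_F$ is the FS dimension [6,7]. Roy, Mukerjee and Banerjee [5] carried out this classification for the EAAH chain, using up to 28 sites without interactions and 16 with them. They reported $0<D_2<1$ in the critical and MBC phases. They also found lines of extrema of the IPR, called Widom lines, at $\mu=J$ in the localized phases and near $\lambda=2J$ in the critical ones.

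Two later works bear on these findings. Tu, Li and Das Sarma [8] constructed a solvable MBC model and stressed that small EAAH chains contain too few weak bonds to be representative. Kumar, Tiwari, Khaymovich and Sharma [9] argued that the fractal orbitals of a sublinear potential give $D_2\to1$ in FS. Their evidence is a numerical extrapolation together with a block-counting estimate, which bounds $D_2$ from above. Establishing $D_2=1$ requires a lower bound.

Here we ask when Slater determinants are fractal in FS, and why the line $\mu=J$ is special. Table I summarizes the answers.

(1) For any set of orbitals, $D_2\to1$ exactly when their mean IPR vanishes (Theorem 1). This proves the behavior proposed in Ref. [9] and extends it to all free-fermion systems.

(2) The noninteracting EAAH chain has $D_2=1$ throughout the delocalized and critical phases, boundaries included, and $0<D_2<1$ throughout the localized phase (Theorem 2). This corrects the classification of the critical phase in Ref. [5].

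(3) At strong potential, the participation entropy has an explicit leading term with a corner at $\mu=J$ (Theorem 3). At fixed size this term does not depend on the interaction $V$.

| Regime | Numerics of Ref. [5] | Proved here |
|---|---|---|
| Delocalized, $V=0$ | $D_2\approx1$ | $D_2=1$ |
| Critical, $V=0$ | $0<D_2<1$ | $D_2=1$ |
| Localized, $V=0$ | $0<D_2<1$ | $0<D_2<1$ |
| Line $\lambda=2J$, $V=0$ | dip in the IPR | no trace in $D_2$ as $L\to\infty$ |
| Line $\mu=J$ | peak in the IPR | corner as $\lambda\to\infty$ (any $V$ at fixed $L$; $V=0$ at $L=\infty$) |

*Table I. FS properties of the EAAH chain of length $L$.*

The interacting chain in the thermodynamic limit is not settled here.

Section II fixes the notation. Sections III, IV and V establish results (1), (2) and (3), and Sec. VI discusses their scope. Two single-particle estimates are proved in the appendices.

## II. Model

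We consider $N=L/2$ spinless fermions on an open chain of even length $L$,

$$H=\sum_{x=1}^{L-1}t_x(c_x^\dagger c_{x+1}+\text{h.c.})+\sum_{x=1}^Lh_xn_x+V\sum_{x=1}^{L-1}n_xn_{x+1},\tag{1}$$

with

$$h_x=\lambda\cos\theta_x,\qquad t_x=J+\mu\cos(\theta_x+\pi\chi),\qquad\theta_x=2\pi\chi x+\phi .$$

Here $\chi=(\sqrt5-1)/2$ and $J,\mu,\lambda>0$. We write $\tau=J+\mu$.

For an eigenstate with amplitudes $\Psi_I$ on the $\mathcal N_F=\binom LN$ configurations $I$, let $IPR=\sum_I|\Psi_I|^4$ and $S_2=-\ln IPR$. An overline denotes the average over all eigenstates and, for model (1), over uniform $\phi$. The average over $\phi$ alone is $\mathbb E_\phi$. The averaged and typical dimensions are

$$D_2^{\rm av}=-\frac{\ln\overline{IPR}}{\ln\mathcal N_F},\qquad D_2^{\rm typ}=\frac{\overline{S_2}}{\ln\mathcal N_F}.$$

Jensen's inequality gives $D_2^{\rm av}\le D_2^{\rm typ}\le1$.

For $V=0$, let $H_1$ be the single-particle matrix, with real orthonormal eigenvectors $\psi_k$ and energies $E_k$. Let $H_\infty(\phi)$ be its infinite-chain version. Then $(2/\lambda)H_\infty$ is the extended Harper operator with couplings $(\mu/\lambda,\,2J/\lambda,\,\mu/\lambda)$. We use two published facts, each valid for almost every $\phi$.

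**(F1)** If $\lambda\le2\max(J,\mu)$, then $H_\infty$ has no eigenvalues [10, Theorem 1.5(ii)]. This region consists of the delocalized and critical phases and their boundaries.

**(F2)** If $\lambda>2\max(J,\mu)$, then $H_\infty$ has a complete set of exponentially decaying eigenfunctions [11].

## III. Fock-space inverse participation ratio of Slater determinants

In this section $U$ is any $L\times L$ unitary matrix, whose columns are the orbitals. Filling a set $O$ of orbitals gives the amplitudes $\Psi_I=\det U_{IO}$, and averages are over all $O$ of size $N$. The mean single-particle IPR is

$$\varepsilon=\frac1L\sum_{x,k}|U_{xk}|^4 .$$

Define

$$\omega(\varepsilon)=\min_{j\in\mathbb N,\ j\ge3}\left(3\cdot16^j\varepsilon+\frac{2\ln j}{j}\right).$$

Taking $j\approx\frac14\ln(1/\varepsilon)$ shows that $\omega(\varepsilon)=O\big(\ln\ln\varepsilon^{-1}/\ln\varepsilon^{-1}\big)$ as $\varepsilon\to0$.

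**Theorem 1.** *At any filling,*

$$\overline{IPR}\le\binom LN^{-1}\min\left\{e^{L\omega(\varepsilon)},\ (2+2\varepsilon)^{L/2}\right\}.\tag{2}$$

*At half filling,*

$$\overline{S_2}\le L\ln2-\tfrac12(L\varepsilon-1).\tag{3}$$

*Hence, for any sequence of half-filled systems with $L\to\infty$, the three statements $\varepsilon\to0$, $D_2^{\rm av}\to1$ and $D_2^{\rm typ}\to1$ are equivalent.*

*Proof.* Collect all fillings in the polynomial

$$f(w)=\sum_{N=0}^Lf_Nw^N,\qquad f_N=\sum_{|I|=|O|=N}|\det U_{IO}|^4=\binom LN\overline{IPR}.$$

Note that $f_0=f_L=1$ and $f_1=\varepsilon L$. Since $f_N\le f(1)$, it suffices for (2) to bound $f(1)$. We locate the zeros of $f$, bound $f$ near the origin, and then continue the bound to $w=1$.

**Step 1: the zeros lie on the unit circle.** This step uses Asano's contraction method [12]. Related Lee-Yang properties of fermionic systems are studied in Refs. [13].

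For $A={\rm diag}(a_x)$ and $B={\rm diag}(b_k)$, the Cauchy-Binet formula gives

$$g(a,b)=\det(1+AUBU^\dagger)=\sum_{|I|=|O|}|\det U_{IO}|^2\prod_{x\in I}a_x\prod_{k\in O}b_k .$$

This is nonzero when all variables lie in the open unit disk, because then $\|AUBU^\dagger\|<1$.

Suppose that $p_0+p_1u+p_2v+p_3uv\ne0$ for $|u|,|v|<1$. Setting $u=v$ and considering the product of the roots gives $p_0\ne0$ and $|p_3|\le|p_0|$. Thus $p_0+p_3z\neq0$ for $|z|<1$.

Apply this contraction in turn to each pair $(a_x,a_x')$ and $(b_k,b_k')$ in the product $g(a,b)g(a',b')$. The result is $g$ with every coefficient squared, and it is still nonzero on the open polydisk. Setting all variables equal to $\sqrt w$ shows that $f(w)\ne0$ for $|w|<1$. Since $f_0=f_L=1$,

$$f(w)=\prod_{i=1}^L(1+\alpha_iw),\qquad|\alpha_i|=1,\qquad\sum_i\alpha_i=\varepsilon L.\tag{4}$$

The arithmetic-geometric mean inequality now gives

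$$f(1)^2=\prod_i(2+2\,{\rm Re}\,\alpha_i)\le(2+2\varepsilon)^L,$$

which is the second bound in (2).

**Step 2: a bound near the origin.** Every $N\times N$ matrix $W$ satisfies

$$|\det W|^2\le e^N\,{\rm per}\big(|W_{ij}|^2\big),\tag{5}$$

where per is the permanent. To see this, assume by continuity that no entry vanishes. Rescaling rows and columns multiplies both sides by the same factor, and by Sinkhorn's theorem [14] it can make $(|W_{ij}|^2)$ doubly stochastic. Then $|\det W|\le1$ by Hadamard's inequality. The permanent is at least $N!/N^N\ge e^{-N}$ by the Egorychev-Falikman theorem [15].

Let $M_{xk}=|U_{xk}|^2$. This matrix is doubly stochastic, so $\|M\|\le1$, and ${\rm Tr}\,MM^T=\varepsilon L$. The numbers ${\rm per}\,M_{IO}$ are the matrix elements of the symmetric tensor power ${\rm Sym}^NM$ between singly occupied boson states. Therefore

$$f_N\le e^{2N}\sum_{I,O}({\rm per}\,M_{IO})^2\le e^{2N}\,{\rm Tr}\,{\rm Sym}^N(MM^T).$$

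Summing over $N$ gives a free-boson partition function. Since $e^2/16<\frac12$, and $-\ln(1-z)\le2z$ for $0\le z\le\frac12$, we obtain

$$|f(w)|\le\det\left(1-\tfrac{e^2}{16}MM^T\right)^{-1}\le e^{\varepsilon L}\qquad\text{for }|w|\le\tfrac1{16}.\tag{6}$$

**Step 3: continuation to $w=1$.** We truncate the series of $\ln f$ in its zero-free disk, as in Barvinok's interpolation method [16]. Write $\ln f(w)=\sum_{m\ge1}\gamma_mw^m$.

Equation (4) gives $|\gamma_m|\le L/m$. Equation (6) and Carathéodory's coefficient inequality give $|\gamma_m|\le2\varepsilon L\,16^m$. The coefficients of $f$ are nonnegative, so $f(1)\le r^{-L}f(r)$ for $0<r<1$. Hence

$$\frac{\ln f(1)}L\le\ln\frac1r+2\varepsilon\sum_{m\le j}16^m+\sum_{m>j}\frac{r^m}m .$$

Choose $r=j^{-1/j}$. The first term equals $(\ln j)/j$ and the second is at most $3\cdot16^j\varepsilon$. Using $r/(1-r)\le1/\ln(1/r)$, the third is at most $1/(j\ln j)$, which is below $(\ln j)/j$ for $j\ge3$. This proves (2).

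**Step 4: the converse.** Put $s_k=1$ for $k\in O$ and $s_k=-1$ otherwise. At half filling the average of $s_ks_l$ is $-1/(L-1)$ for $k\neq l$. For any real vector $v$, the average over $O$ is therefore

$$\Big\langle\Big(\sum_ks_kv_k\Big)^2\Big\rangle_O=\frac{L\sum_kv_k^2-(\sum_kv_k)^2}{L-1}.\tag{7}$$

Site $x$ is occupied with probability $(1+r_x)/2$, where $r_x=\sum_ks_kM_{xk}$. Its Shannon entropy is at most $\ln2-r_x^2/2$. The entropy $S_2$ is at most the Shannon entropy $S_1$ of $|\Psi_I|^2$, and $S_1$ is subadditive. Thus $S_2\le L\ln2-\frac12\sum_xr_x^2$.

By (7), the average of $\sum_xr_x^2$ is $L(L\varepsilon-1)/(L-1)\ge L\varepsilon-1$. This proves (3). The equivalence follows because $\ln\mathcal N_F=L\ln2-O(\ln L)$. ∎

Two consequences hold when $\varepsilon\to0$. First, Rényi entropies decrease with their order, so the typical dimensions satisfy $D_q\to1$ for all $q\le2$. Second, the same conclusions hold within any set containing a fraction $e^{-o(L)}$ of the eigenstates. This covers the central energy windows used in numerical work.

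For averaged moments, the range $q\le2$ is optimal. If $U$ consists of two Fourier blocks of size $L/2$, then $\varepsilon=2/L$, but one eigenstate is a single configuration. The average of $\sum_I|\Psi_I|^{2q}$ is then at least $\mathcal N_F^{-1}$, which exceeds $\mathcal N_F^{1-q}$ exponentially when $q>2$.

## IV. Fock-space fractal dimension across the phase diagram

**Theorem 2.** *Let $V=0$ and $L\to\infty$.*

*(a) If $\lambda\le2\max(J,\mu)$, then $D_2^{\rm av}\to1$ and $D_2^{\rm typ}\to1$. This also holds at each fixed $\phi$, uniformly in $\phi$.*

*(b) If $\lambda>2\max(J,\mu)$, then $0<\liminf D_2^{\rm av}\le\limsup D_2^{\rm typ}<1$.*

*Proof.* Let $\varepsilon_L(\phi)$ be the mean IPR of the orbitals $\psi_k$.

(a) For every $T>0$,

$$\sum_k\psi_k(x)^4\le\sum_{k,l}\psi_k(x)^2\psi_l(x)^2e^{-T^2(E_k-E_l)^2}.\tag{8}$$

Let $G_T(\phi)$ be the same Gaussian, integrated twice against the spectral measure of $H_\infty(\phi)$ at site 0.

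Approximate the Gaussian uniformly by polynomials in the two energies. Each moment $\langle x|H_1^m|x\rangle$ is a continuous function of $\theta_x$, and it equals its infinite-chain value when $x$ is more than $m$ sites from the ends. So $G_T$ is continuous. Moreover, the right side of (8) differs from $G_T(\theta_x)$ by a uniformly small amount when $x$ is far from the ends.

Equidistribution of the $\theta_x$, which is uniform in $\phi$, now gives

$$\limsup_{L\to\infty}\ \sup_\phi\varepsilon_L(\phi)\le\mathbb E_\phi G_T .$$

As $T\to\infty$, $G_T$ decreases to the sum of the squared atoms of the spectral measure. By (F1) this sum vanishes for almost every $\phi$. Hence $\varepsilon_L\to0$ uniformly, and (2) proves (a).

(b) Set $t_0=t_L=0$. The energy variance of a particle placed at $x$ is $t_{x-1}^2+t_x^2$, so

$$1-\sum_k\psi_k(x)^4\ge\sum_{k,l}\psi_k(x)^2\psi_l(x)^2\frac{(E_k-E_l)^2}{4\|H_1\|^2}=\frac{t_{x-1}^2+t_x^2}{2\|H_1\|^2}.$$

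Also, $L^{-1}\sum_xt_x^2\to J^2+\mu^2/2$ uniformly in $\phi$. Thus $\varepsilon_L$ stays uniformly below a constant smaller than one, and the second bound in (2) gives $\liminf D_2^{\rm av}>0$.

Appendix A shows that $\liminf_L\varepsilon_L(\phi)>0$ for almost every $\phi$. Fatou's lemma and (3) then give $\limsup D_2^{\rm typ}<1$. ∎

Thus $D_2$ detects the localization transition but does not distinguish the critical phase from the delocalized one. In particular, the variation of $\ln\overline{IPR}$ across the line $\lambda=2J$ in the critical phase is $o(L)$.

Equation (3) indicates why short chains can look fractal. The entropy deficit per site is at least $\varepsilon_L/2-O(\ln L/L)$, and multifractal orbitals are expected to make $\varepsilon_L$ decay slowly.

## V. Widom line in the participation entropy

In random chains at strong disorder, the FS dimension is attributed to rare resonant bonds [17]. In the EAAH chain, the detuning and the hopping of a bond depend on the same angle:

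$$\Delta_x=h_x-h_{x+1}=2\lambda\sin(\pi\chi)\sin(\theta_x+\pi\chi),\qquad t_x=J+\mu\cos(\theta_x+\pi\chi).$$

The resonant bonds, with $\Delta_x\approx0$, therefore form two families, with hoppings $J+\mu$ and $J-\mu$. The second family switches off at $\mu=J$.

One particle in an eigenstate of an isolated bond has entropy

$$\sigma(\Delta,t)=\ln\frac{\Delta^2+4t^2}{\Delta^2+2t^2},\qquad\int_{-\infty}^\infty\sigma(\Delta,t)\,d\Delta=2\pi(2-\sqrt2)\,|t|.\tag{9}$$

Adding the two families gives the factor $|J+\mu|+|J-\mu|=2\max(J,\mu)$. The next theorem shows that this estimate is exact at leading order.

**Theorem 3.** *Fix $J$ and $\mu$, and let $\kappa=(1-2^{-1/2})/\sin(\pi\chi)$.*

*(a) For $V=0$,*

$$\lim_{\lambda\to\infty}\ \limsup_{L\to\infty}\ \left|\frac{\lambda\,\overline{S_2}}L-\kappa\max(J,\mu)\right|=0 .$$

*(b) For every real $V$ and every even $L$,*

$$\lim_{\lambda\to\infty}\frac{\lambda\,\overline{S_2}}L=\kappa\max(J,\mu).$$

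In case (a) this says that $D_2^{\rm typ}\simeq\kappa\max(J,\mu)/(\lambda\ln2)$.

### A. Noninteracting systems

The proof of (a) uses two lemmas. The first controls resonances at all distances and is proved in Appendix B. Let $Q_{xy}=\sum_k\psi_k(x)^2\psi_k(y)^2$, so that $\sum_yQ_{xy}=1$.

**Lemma 1.** *There is a constant $C=C(J,\mu)$ such that, for all large $\lambda$ and all $L$,*

$$Q_{x,x+1}\le\frac C{1+\Delta_x^2},\qquad\mathbb E_\phi\sum_{|x-y|\ge2}Q_{xy}\le\frac{CL}{\lambda^2}+C\ln L .$$

Next consider a number-conserving Gaussian state on $n$ sites, with real matrix $R_{xy}=2\langle c_x^\dagger c_y\rangle-\delta_{xy}$. Let $S_2(R)$ be the second Rényi entropy of its occupation distribution. We write $\|\cdot\|_2$ for the Hilbert-Schmidt norm.

**Lemma 2.** *For two such states, $|S_2(R)-S_2(R')|\le8n^{3/4}\|R-R'\|_2^{1/2}$.*

*Proof.* By Wick's theorem, the configuration with signs $Z={\rm diag}(2n_x-1)$ has probability $2^{-n}\det(1+ZR)$. Hence $e^{-S_2(R)}=2^{-n}F(R)$, where

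$$F(R)=2^{-n}\sum_Z\det(1+ZR)^2=\sum_{T\subset\{1,\dots,n\}}(\det R_{TT})^2 .$$

The last expression shows that $F(rR)\le F(R)\le r^{-2n}F(rR)$ for $0<r<1$.

Let $\delta\le2n$ be the trace norm of $R-R'$. Along the segment from $R$ to $R'$ we have $\|(1+rZR)^{-1}\|\le1/(1-r)$, so $\ln\det(1+rZR)$ changes by at most $\delta/(1-r)$. Therefore

$$|S_2(R)-S_2(R')|\le2n\ln\frac1r+\frac{2\delta}{1-r}.$$

With $1-r=\sqrt{\delta/(8n)}$, the right side is at most $8\sqrt{n\delta}$. Finally, $\delta\le\sqrt n\,\|R-R'\|_2$. ∎

*Proof of Theorem 3(a).* Fix $K>1$. Take $\lambda$ large, and then take $L$ so large that $\ln L\le L/\lambda^2$. Constants $C$ do not depend on $K$, while constants $C_K$ may.

An eigenstate has $R_{xy}=\sum_ks_k\psi_k(x)\psi_k(y)$, so $R^2=1$ and $[R,H_1]=0$. Equation (7) gives $\langle R_{xy}^2\rangle_O\le2Q_{xy}$ for $x\ne y$.

Call a bond *active* if $1/K\le|\Delta_x|\le K$. Its two neighboring bonds then have $|\Delta|\ge c\lambda$, so active bonds are disjoint. Let $X$ be the set of their sites, $Y$ its complement, and $n=|X|$. For an active bond $b$ define

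$$\ell_b=\sum_{x\in b,\ y\notin b}R_{xy}^2,\qquad\ell=\sum_b\ell_b .$$

The distribution of $\Delta_x$ and Lemma 1 give

$$\overline n\le C_KL/\lambda,\qquad\overline\ell\le CL/\lambda^2.\tag{10}$$

**Step 1: removing the inactive sites.** Let $\xi$ denote a configuration of $Y$, with probability $p(\xi)$. Then

$$S_2(R_{XX})\le S_2\le S_1(Y)+\sum_\xi p(\xi)\,S_2(X|\xi).\tag{11}$$

The first inequality holds because taking a marginal increases the sum of squared probabilities. The second is Jensen's inequality applied to $IPR=\sum_\xi p(\xi)\cdot p(\xi)e^{-S_2(X|\xi)}$.

The Shannon entropy of site $x$ is at most $C(1-R_{xx}^2)^{3/4}$, and $1-R_{xx}^2=\sum_{y\ne x}R_{xy}^2$. Both bonds adjacent to a site of $Y$ are inactive. Subadditivity, concavity and Lemma 1 therefore give

$$\frac{\overline{S_1(Y)}}L\le C\,\mathbb E_\phi\frac{\mathbf 1_{\rm inactive}}{(1+\Delta^2)^{3/4}}+\frac C{\lambda^{3/2}}\le\frac C{\lambda\sqrt K}+\frac C{\lambda^{3/2}}.\tag{12}$$

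The last inequality uses the fact that $\Delta$ has probability density at most $C/\lambda$ on $|\Delta|\le\lambda\sin(\pi\chi)$.

Measuring $Y$ leaves a Slater determinant on $X$, whose matrix $R^\xi$ satisfies $(R^\xi)^2=1$. The measurement commutes with $c_x^\dagger c_{x'}$ for $x,x'\in X$, so $\sum_\xi p(\xi)R^\xi=R_{XX}$. It follows that

$$\sum_\xi p(\xi)\,\|R^\xi-R_{XX}\|_2^2=n-\|R_{XX}\|_2^2\le\ell.\tag{13}$$

**Step 2: decoupling the active bonds.** Let $R_b$ and $H_b$ be the $2\times2$ blocks of $R$ and $H_1$ on an active bond. Restricting $[R,H_1]=0$ and $R^2=1$ to this block gives

$$\|[R_b,H_b]\|_2\le2\tau\sqrt{\ell_b},\qquad\|1-R_b^2\|\le\ell_b .$$

The level spacing of $H_b$ is at least $1/K$. In the eigenbasis of $H_b$, the matrix $R_b$ is therefore within $C_K\sqrt{\ell_b}$ of a diagonal sign matrix $R_b^0$. The direct sum $R^0=\bigoplus_bR_b^0$ satisfies $\|R_{XX}-R^0\|_2^2\le C_K\ell$.

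Apply Lemma 2 to both sides of (11), and use (10), (12), (13) and Hölder's inequality. This gives

$$\frac{|\overline{S_2}-\overline{S_2(R^0)}|}L\le\frac C{\lambda\sqrt K}+\frac{C_K}{\lambda^{5/4}}.\tag{14}$$

**Step 3: counting.** A block with $R_b^0=\pm1$ is full or empty and has no entropy. A traceless block holds one particle in an eigenstate of $H_b$. Thus

$$S_2(R^0)=\sum_b\sigma(\Delta_b,t_b)\left[1-\tfrac14({\rm Tr}\,R_b^0)^2\right].$$

Apply (7) with $v_k=\sum_{x\in b}\psi_k(x)^2$. Here $\sum_kv_k=2$ and $\sum_kv_k^2=2-q_b$, where $q_b=\sum_{x\in b,\,y\notin b}Q_{xy}$. Hence

$$\langle({\rm Tr}\,R_b)^2\rangle_O=2+O(q_b+1/L).$$

Lemma 1 gives $\mathbb E_\phi\sum_bq_b\le CL/\lambda^2$. Replacing $R_b^0$ by $R_b$ in the bracket costs at most $C_K\sum_b\sqrt{\ell_b}\le C_K\sqrt{n\ell}$, since $\sigma\le\ln2$. By (10),

$$\overline{S_2(R^0)}/L=\tfrac12\,\mathbb E_\phi[\sigma\,\mathbf 1_{\rm active}]+O(C_K\lambda^{-3/2}).$$

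Change variables from $\phi$ to $\Delta$ near the two zeros of $\Delta$. This gives

$$\lim_{\lambda\to\infty}\frac\lambda2\,\mathbb E_\phi[\sigma\,\mathbf 1_{\rm active}]=\frac1{8\pi\sin(\pi\chi)}\sum_\pm\int_{1/K\le|\Delta|\le K}\sigma(\Delta,J\pm\mu)\,d\Delta .$$

By (9), the right side tends to $\kappa\max(J,\mu)$ as $K\to\infty$. Together with (14), this proves (a). ∎

### B. Interacting systems

*Proof of Theorem 3(b).* Write $H=\lambda\mathcal D(\phi)+\mathcal W(\phi)$, where $\mathcal W$ contains the hopping and the interaction. The matrix $\mathcal D$ is diagonal, with entries

$$d_I(\phi)={\rm Re}\,(e^{i\phi}z_I),\qquad z_I=\sum_{x\in I}e^{2\pi i\chi x}.$$

By the Gelfond-Schneider theorem, $e^{2\pi i\chi}=(-1)^{\sqrt5-1}$ is transcendental. So the $z_I$ are distinct, and each difference $d_I-d_{I'}$ has two simple zeros in $\phi$. Let $\Phi$ be the finite set of all such zeros.

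Write $\phi=\phi_0+u/\lambda$, where $\phi_0$ is the nearest point of $\Phi$. All gaps of $\lambda\mathcal D$ are at least $c|u|$, while $\mathcal W$ is bounded. For large $|u|$, every eigenvector is therefore within $C/|u|$ of a single configuration. Thus $S_2\le C/(1+u^2)$ for all $u$, with $C$ independent of $\lambda$. By dominated convergence, it suffices to take $\lambda\to\infty$ at fixed $u$ and then integrate with the measure $du/2\pi$.

At fixed $u$,

$$H=\lambda\mathcal D(\phi_0)+\big[u\,\mathcal D'(\phi_0)+\mathcal W(\phi_0)\big]+O(1/\lambda).$$

Restrict the bracket to an eigenspace of $\mathcal D(\phi_0)$. On this space $\mathcal D'(\phi_0)$ has distinct entries, because the zeros are simple. The restriction thus has simple spectrum for large $|u|$. Its discriminant is a polynomial in $u$, so the spectrum is simple for all but finitely many $u$. For these $u$, the eigenvectors of $H$ converge to those of the restrictions.

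A hop across bond $x$ survives the restriction only if $\Delta_x(\phi_0)=0$. Since $\chi$ is irrational, this happens for at most one bond. If there is no such bond, the limiting entropy is zero.

If there is one, configurations with $n_x=n_{x+1}$ remain unmixed. The others form $2\times2$ blocks, with hopping $t=J\pm\mu$ and detuning

$$\pm2u\sin(\pi\chi)+V(n_{x-1}-n_{x+2}),$$

where $n_0=n_{L+1}=0$. The interaction only shifts $u$, and so drops out of the integral. By (9), each eigenstate of such a block contributes $\kappa|t|$.

Each of the $L-1$ bonds is resonant once with each sign. A fraction $L/[2(L-1)]$ of all configurations has $n_x\ne n_{x+1}$. Therefore

$$\lambda\,\overline{S_2}\ \to\ \frac L2\,\kappa\,\big(|J+\mu|+|J-\mu|\big)=L\kappa\max(J,\mu).\qquad∎$$

## VI. Discussion and Conclusions

For free fermions, $D_2<1$ requires a nonvanishing mean orbital IPR. Multifractal orbitals alone do not produce it. The MBC phase therefore cannot inherit its reported FS multifractality from the noninteracting critical phase. If it has $D_2<1$ in the thermodynamic limit, interactions must make its eigenstates exponentially more concentrated in FS than at $V=0$.

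The two Widom lines of Ref. [5] have different fates. The line $\lambda=2J$ leaves no trace in the limiting $D_2$ of the free chain. The line $\mu=J$ survives as a corner of the strong-potential limit, because the zero of the hopping meets a resonance of the potential there. Theorem 3(b) shows that interactions do not move this corner, in agreement with the numerical observation that the line stays at $\mu=J$. The single-particle Lyapunov exponent is already known to be nonanalytic on the same line [18].

Several questions remain open. Nothing here determines $D_2$ for $V\ne0$ when $L\to\infty$ is taken first. Theorem 3 gives a plateau for $\mu<J$ followed by a linear rise, so the decrease of $D_2$ on approaching the line from below, seen at moderate $\lambda$, lies beyond the order computed. We also have not shown that the corner stays sharp at finite $\lambda$. Finally, the rate $\omega(\varepsilon)$ is probably far from optimal, since the block estimate of Ref. [9] suggests $\varepsilon\ln(1/\varepsilon)$.

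## Appendix A: Orbital IPR of finite chains in the localized phase

Fact (F2) concerns the infinite chain. We must exclude that many nearly degenerate orbitals hybridize in a finite one.

By (F2), there are constants $c_0,C_0,\gamma>0$ and a set $\Omega$ of phases of positive measure with the following property. For $\phi\in\Omega$, the operator $H_\infty(\phi)$ has a normalized eigenfunction $u$ with $|u(0)|\ge c_0$ and $|u(y)|\le C_0e^{-\gamma|y|}$.

Put $B=1+2\lambda+3\tau$ and $a_y=\ln(B/|t_y|)>0$. The function $\ln|J+\mu\cos\theta|$ is integrable. By Birkhoff's theorem, for almost every $\phi$ and all large $L$:

- a fixed positive fraction of the sites $x\in[L/3,2L/3]$ has $\theta_x\in\Omega$;
- $\sum_{y<L}a_y\le AL$ for a constant $A$.

Take such a site $x$, with its eigenfunction $u$ centered at $x$ and energy $E$. Let $\Pi$ be the spectral projection of $H_1$ onto $[E-w,E+w]$, where $w=e^{-\gamma L/6}$.

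The restriction $\tilde u$ of $u$ to the chain satisfies $\|(H_1-E)\tilde u\|\le Ce^{-\gamma L/3}$, so $\|(1-\Pi)\tilde u\|\le Cw$. Hence $\langle x|\Pi|x\rangle\ge c_0^2/2$ for large $L$. The Cauchy-Schwarz inequality gives

$$\sum_k\psi_k(x)^4\ge\frac{c_0^4}{4\,{\rm rank}\,\Pi}.$$

It remains to bound the rank. A unit vector $v$ in the range of $\Pi$ satisfies $\|(H_1-E)v\|\le w$. Set $v_0=0$ and $m_y=\max(|v_y|,|v_{y-1}|,w)$. Solving row $y$ of $(H_1-E)v$ for $v_{y+1}$ gives $m_{y+1}\le e^{a_y}m_y$.

Let $y_1=1$, and let $y_{i+1}$ be the first site with $\sum_{y_i\le y<y_{i+1}}a_y>\gamma L/12$. There are at most $1+12A/\gamma$ such sites.

If ${\rm rank}\,\Pi>2(1+12A/\gamma)$, we can choose $v$ to vanish at every $y_i$ and $y_i-1$. Then $|v_y|\le we^{\gamma L/12}=e^{-\gamma L/12}$ for all $y$, which contradicts $\|v\|=1$ for large $L$. The rank is therefore bounded, and $\liminf_L\varepsilon_L(\phi)>0$. ∎

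## Appendix B: Eigenfunction correlations at strong potential

We prove Lemma 1. Let $m=\max_k\min(|\psi_k(x)|,|\psi_k(y)|)$ and $d=|x-y|$. Then $Q_{xy}\le\min(1,2m^2)$. Let $\psi$ be an eigenvector attaining the maximum, with energy $E$. The eigenvalue equation gives

$$|E-h_z|\,|\psi(z)|\le2\tau\max_\pm|\psi(z\pm1)|\le2\tau.\tag{B1}$$

Thus $m\le4\tau/|h_x-h_y|$. For $d=1$, this proves the first claim.

**Distances $2\le d<30$.** Put $\zeta=|\sin((\theta_x+\theta_y)/2)|$, so that $|h_x-h_y|\ge c\lambda\zeta$. If $\zeta$ exceeds a fixed constant, then $m\le C/\lambda$.

At $\zeta=0$, the equality $h_z=h_x$ holds only for $z=x$ and $z=y$. Since $d\ge2$, for small $\zeta$ we have $|h_{x\pm1}-h_x|\ge c\lambda$ and $|h_{y\pm1}-h_y|\ge c\lambda$.

Suppose that $m>4\tau/(c\lambda)$. Then (B1) gives $|E-h_x|\le c\lambda/2$, and hence $|\psi(x\pm1)|\le C/\lambda$. A second use of (B1) at $x$ gives $m|E-h_x|\le C/\lambda$. The same holds at $y$. In all cases, therefore,

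$$m\le\frac C\lambda+\frac C{\lambda^2\zeta}.$$

Integrating $\min(1,2m^2)$ over $\phi$ gives $\mathbb E_\phi Q_{xy}\le C/\lambda^2$.

**Distances $d\ge30$.** We adapt Jitomirskaya's Lagrange interpolation argument [19]. Set $n=10+\lceil\ln d\rceil$ and $k=4n+1$, so that $d>2n$. Assume that $x$ and $y$ are more than $3n$ sites from the ends. The omitted pairs contribute at most $C\ln L$ in total, because $\sum_yQ_{xy}=1$.

Consider the determinant of $H_1-E$ restricted to the interval $[a-2n,a+2n]$. It is a trigonometric polynomial of degree $k$ in $\theta_a$, and it is even by reflection about $a$. So it equals $P(\cos\theta_a)$ for a polynomial $P$ that does not depend on $a$.

The coefficient of $e^{ik\theta_a}$ is the determinant of the $k\times k$ tridiagonal matrix with diagonal entries $\lambda/2$ and off-diagonal entries $\mu/2$; the phases cancel by symmetry. The leading coefficient of $P$ is therefore at least $(\lambda-2\mu)^k\ge(\lambda/2)^k$ for large $\lambda$.

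Let $a$ run over the $k+1$ sites of $[x-n,x+n]\cup[y-n,y+n]$. Each corresponding interval contains $x$ or $y$ at distance at least $n$ from its ends. Cramer's rule expresses the value of $\psi$ there through the two values just outside the interval. Each of the two terms contains $j\ge n+1$ hoppings and a determinant of size $k-j$. Since $\|H_1-E\|\le3\lambda$,

$$m\,|P(\cos\theta_a)|\le2(3\lambda)^k\left(\frac\tau{3\lambda}\right)^{n+1}.$$

By Lagrange's formula, the leading coefficient of $P$ is $\sum_aP(\cos\theta_a)/\prod_{b\ne a}(\cos\theta_a-\cos\theta_b)$. Consequently

$$m\le\frac{(C/\lambda)^n}{\min_a\prod_{b\ne a}|\cos\theta_a-\cos\theta_b|}.\tag{B2}$$

Each factor in the denominator equals $2|\sin(\pi\chi(a-b))|\,|\sin(\phi+\pi\chi(a+b))|$.

For the golden mean, ${\rm dist}(j\chi,\mathbb Z)\ge1/(3|j|)$ for $j\ne0$. As $b$ runs over $2n+1$ consecutive integers, the points $\beta+\chi b$ are therefore $1/(6n)$ apart modulo 1, for any $\beta$. Their $(i+1)$th smallest distance to $\mathbb Z$ is at least $i/(12n)$. So the product of the numbers $|\sin\pi(\beta+\chi b)|$, omitting the smallest, is at least $(2n)!/(6n)^{2n}\ge c^n$.

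Apply this to both kinds of sine and both groups of sites. For the first kind, the smallest factor in the group containing $a$ is the omitted one, $b=a$. In the other group it is at least $1/(3d)$. For the second kind, every factor is at least

$$\eta=\min_{a,b}|\sin(\phi+\pi\chi(a+b))|.$$

The denominator of (B2) is thus at least $c^n\eta^2/d$.

The sum $a+b$ takes at most $3k$ values, so $\eta<\lambda^{-n/4}$ with probability at most $Cn\lambda^{-n/4}$. Otherwise (B2) gives $m\le d\,(C/\sqrt\lambda)^n$. For large $\lambda$ we conclude that

$$\mathbb E_\phi Q_{xy}\le Cd^2\lambda^{-n/5}\le\frac C{\lambda^2d^2}.$$

Summing over $x$ and $y$ proves Lemma 1. ∎
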